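\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On the structure of exact $m$-covers by Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Beatty sequence, exact cover, Mycielski function}

\begin{abstract}
Hegarty proved that an eventual exact $m$-cover by homogeneous Beatty sequences with irrational moduli is a union of complementary pairs, and asked for a structure theorem in the inhomogeneous case. We prove one for arbitrary moduli and shifts: after some pairs are adjoined, every such cover becomes a union of pairs and of pairs with one member split into a prime number of parts. For irreducible covers with an irrational modulus we prove an inequality of Mycielski type, sharp for every $m$. It shows that those with $k$ members form finitely many computable two-parameter families. We also confirm a guess of Graham and O'Bryant, show that the adjoined pairs cannot in general be avoided, and examine which of these results persist for rational moduli.
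\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $\N=\{1,2,\dots\}$, $\T=\R/\Z$ and $e(t)=e^{2\pi i t}$. Families are finite and may have repeated members, and unions of families respect multiplicities.

\begin{defn}
For real $\alpha>0$ and $\beta$, the \emph{Beatty sequence} $S(\alpha,\beta)$ is the multiset $\{\lfloor n\alpha+\beta\rfloor:n\in\N\}$. It has \emph{modulus} $\alpha$, \emph{density} $\theta=1/\alpha$ and \emph{phase} $\gamma=-\beta/\alpha$. It is \emph{homogeneous} if $\beta=0$.
\end{defn}

\begin{defn}
A family of Beatty sequences is an \emph{eventual exact $m$-cover}, or \emph{$m$-EEC}, if each large integer occurs in it exactly $m$ times. By a \emph{cover} we mean an $m$-EEC for some $m\ge0$. A non-empty cover is \emph{irreducible} if no non-empty proper subfamily is a cover. Thus every cover is a union of irreducible ones.
\end{defn}

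\begin{defn}
To \emph{split} $S(\alpha,\beta)$ into $n$ parts is to replace it by the sequences $S(n\alpha,\beta+j\alpha)$, $0\le j<n$. The reverse operation is \emph{merging}. A \emph{pair} is a cover with two members. A \emph{star} is a cover obtained from a pair by splitting one member into a prime number of parts.
\end{defn}

Our starting point is the following result. For $m=1$, part (i) is due to Skolem and Fraenkel (see \cite{F}) and part (ii) to Uspensky \cite{U}.

\begin{thm}[Hegarty {\cite[Theorems 1.10 and 1.8]{H}}]\label{heg}
\

(i) Two Beatty sequences with irrational moduli form a pair if and only if $\theta_1+\theta_2\in\Z$ and $\gamma_1+\gamma_2\in\Z$.

(ii) A family of homogeneous Beatty sequences with irrational moduli is a cover if and only if it is a union of pairs.
\end{thm}

Graham \cite{G} treated inhomogeneous sequences when $m=1$. He showed that a $1$-EEC with an irrational modulus arises from a single pair, by subdividing each member according to a partition of its indices into arithmetic progressions. Hegarty showed that the natural extension of this statement fails for every $m>1$ \cite[Theorem 4.9]{H}. He recast the inhomogeneous problem in terms of systems of arithmetic progressions, and asked for a structure theorem \cite[Section 6]{H}. We know of no later progress on this question. The recent proof of Fraenkel's conjecture by Tan and Zhang \cite{TZ} concerns $m=1$ and distinct moduli, where the difficulty lies in the rational case.

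Our first main result is such a structure theorem. It assumes neither homogeneity nor irrationality.

\begin{thm}\label{structure}
A family $\F$ of Beatty sequences is a cover if and only if there is a union of pairs $\mathcal P$ such that $\F\sqcup\mathcal P$ is a union of pairs and stars.
\end{thm}

The second describes the irreducible covers themselves, with nothing adjoined.

\begin{defn}
For a family $\F$ with densities $\theta_1,\dots,\theta_k$, put
\[
A=\Z+\Z\theta_1+\dots+\Z\theta_k,\qquad B=\bigcap_{i=1}^k(\Z+\Z\theta_i).
\]
The \emph{index} of $\F$ is $D=[A:B]$. Its \emph{torsion} is the integer $L\ge1$ with $A\cap\Q=\frac1L\Z$.
\end{defn}

\begin{defn}
A \emph{line of level $n$} is a set
\[
C(n,a,b)=\{(u,v)\in\Z^2:u+av+b\equiv0\pmod n\},\qquad a,b\in\Z/n\Z.
\]
A \emph{pattern} is a list of signs $\epsilon_i=\pm1$ and lines $C_i=C(n_i,a_i,b_i)$ whose indicator functions satisfy
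\begin{equation}\label{pattern}
\sum_{i=1}^k\epsilon_i\one_{C_i}=0.
\end{equation}
A family \emph{follows} the pattern if there are an irrational $\zeta$ and a real $\delta$ such that
\begin{equation}\label{param}
\theta_i\equiv\epsilon_i\frac{\zeta+a_i}{n_i},\qquad
\gamma_i\equiv\epsilon_i\frac{\delta+b_i}{n_i}\pmod1,\qquad i=1,\dots,k.
\end{equation}
\end{defn}

Patterns are essentially the complementary systems of \cite[Section 4]{H}. What is new below is the bound on their levels. Let $v_p$ be the $p$-adic valuation and let $f(D)=\sum_p(p-1)v_p(D)$ be Mycielski's function.

\begin{thm}\label{bound}
Let $\F$ be an irreducible $m$-EEC with $k$ members, at least one of which has an irrational modulus. Then all its moduli are irrational, its index $D$ is finite, and
\begin{equation}\label{myc}
k\ge2+f(D).
\end{equation}
In particular $D\le2^{k-2}$. Moreover, $\F$ follows a pattern whose levels divide $D$.

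Conversely, a family that follows a pattern is a cover, and it is irreducible exactly when no non-empty proper subsum of \eqref{pattern} vanishes. For all $m,D\in\N$, some irreducible $m$-EEC with irrational moduli and index $D$ attains equality in \eqref{myc}.
\end{thm}

So for each $k$ these covers form, modulo $1$, finitely many families \eqref{param} with free parameters $\zeta,\delta$, and a finite search lists them all. The model for \eqref{myc} is the inequality $k\ge m+f(n)$ for exact $m$-covers by $k$ arithmetic progressions whose moduli have least common multiple $n$. That inequality goes back to Mycielski and Zn\'am, and is due to Korec \cite{K} for $m=1$ and to Sun \cite{S1} in general.

Hegarty's theorem for homogeneous sequences is a special case of the next result.

\begin{thm}\label{pairing}
If a cover with irrational moduli is not a union of pairs, then it has two members with
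\[
\theta_i-\theta_j\in\Z\qquad\text{and}\qquad\gamma_i-\gamma_j\in\Q\setminus\Z.
\]
Hence an irreducible cover with at least three members, whose moduli exceed $1$ and are not all rational, has two equal moduli.
\end{thm}

The last assertion confirms a guess of Graham and O'Bryant \cite[Section 1]{GO}. They do not spell out irreducibility or the lower bound on the moduli in that guess, but both are needed. Consider two unrelated pairs, or a cover with densities $\theta,1+\theta,1-2\theta$ and phases $0,\frac12,0$.

One might hope to avoid the adjoined pairs in Theorem \ref{structure} by allowing any succession of splittings and mergings. The torsion determines whether this is always possible.

\begin{thm}\label{moves}
Identify Beatty sequences whose densities and phases agree modulo $1$.

(i) If $L$ is $1$ or a prime power, then every cover with irrational moduli and torsion $L$ can be obtained from a union of pairs by splitting and merging.

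(ii) For every other $L$ there is a cover with irrational moduli, torsion $L$ and $2L$ members, from which splitting and merging never produce a family containing a pair.
\end{thm}

Finally, we ask what remains of Theorem \ref{bound} for rational moduli. Let $\Theta_k\subseteq\T^k$ be the closure of the set of density vectors of covers with $k$ members and irrational moduli. By Theorem \ref{bound}, it is a finite union of rational translates of subtori.

\begin{thm}\label{rational}
(i) An irreducible cover with rational moduli, $k\ge2$ members and index $D$ satisfies $k\ge2+(p-1)v_p(D)$ for every prime $p$. It need not satisfy \eqref{myc}.

(ii) For each $k$, only finitely many points of $\T^k\setminus\Theta_k$ are density vectors of irreducible covers.
\end{thm}

Section 2 reduces covers to patterns and proves Theorem \ref{pairing}. The two main results are proved in Sections 3 and 4, and Theorems \ref{moves} and \ref{rational} in Sections 5 and 6. Section 7 records what is left open.

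\section{Preliminaries and proof of Theorem \ref{pairing}}

If $\alpha$ is rational, a small increase in $\beta$ does not change $S(\alpha,\beta)$. In that case we shall take $\beta$ irrational. The \emph{point} $x=(\theta,\gamma)\in\T^2$ of a Beatty sequence then lies in the set $X$ of elements of infinite order in $\T^2$. For $x\in X$ we have $N\theta+\gamma\in\Z$ for at most one integer $N$.

As in \cite{H}, we work with sums of fractional parts. Put
\[
\psi(t)=t-\lceil t\rceil+\tfrac12,\qquad E_x(N)=\psi(N\theta+\gamma).
\]
A large integer $N$ occurs in $S(\alpha,\beta)$ with multiplicity
\begin{equation}\label{rep}
\lceil(N+1)\theta+\gamma\rceil-\lceil N\theta+\gamma\rceil=\theta+E_x(N)-E_x(N+1).
\end{equation}
Since $\psi$ is bounded, a family with points $x_1,\dots,x_k$ is a cover if and only if $E=\sum_iE_{x_i}$ is eventually constant. In that case $m=\sum_i\theta_i$. Being a cover thus depends only on the points, and we usually identify a sequence with its point. For $x,y\in X$ we have the familiar identities
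\begin{equation}\label{ident}
E_{-x}(N)=-E_x(N)\ \text{ for large }N,\qquad\quad\sum_{j=0}^{n-1}E_{y+(0,j/n)}=E_{ny}.
\end{equation}
So $\{x,-x\}$ is always a pair. Splitting replaces a point $ny$ by the $n$ points $y+(0,j/n)$.

Let $\M(g)=\lim_{T\to\infty}T^{-1}\sum_{N=1}^Tg(N)$. Suppose that $x$ has irrational density $\theta$, and let $x'$ have density $\theta'$. Weyl's equidistribution theorem gives $\M(E_x)=0$, and also
\begin{equation}\label{orth}
\M(E_xE_{x'})=0\qquad\text{if }\theta'\in\Q\text{ or }\theta'\notin\Q+\Q\theta.
\end{equation}
In the first case one applies the theorem on each residue class modulo the denominator of $\theta'$. In the second one applies it on $\T^2$.

\begin{prop}\label{reduce}
(i) Let $\zeta$ be irrational. A family of the form \eqref{param} is a cover if and only if \eqref{pattern} holds.

(ii) An irreducible cover with an irrational modulus follows a pattern, and $\zeta$ can be chosen so that $B=\Z+\Z\zeta$. In particular all its moduli are irrational.
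\end{prop}

\begin{proof}
Consider densities as in \eqref{param}, with arbitrary phases $\gamma_i=\epsilon_i\lambda_i/n_i$. Let $n$ be the least common multiple of the $n_i$, and put
\[
\Phi_v(w)=\sum_i\epsilon_i\,\psi\Big(\frac{w+a_iv+\lambda_i}{n_i}\Big),\qquad v\in\Z,\ w\in\R.
\]
Then $E(N)=\Phi_N(N\zeta)$ for large $N$. The function $\Phi_v(w)$ has period $n$ in both variables. As a function of $w$ it has mean zero, is left-continuous, and has the same slope throughout apart from its jumps. Its jumps all vanish exactly when
\begin{equation}\label{jump}
\sum_{i\,:\,w+a_iv+\lambda_i\in n_i\Z}\epsilon_i=0\qquad\text{for all }v\in\Z,\ w\in\R.
\end{equation}
If \eqref{jump} holds, then each $\Phi_v$ is linear and periodic with mean zero. Hence it vanishes, and the family is a cover. Conversely, Weyl's theorem gives
\[
\M(E^2)=\frac1{n^2}\sum_{v=0}^{n-1}\int_0^n\Phi_v(w)^2\,dw,
\]
so $\M(E^2)=0$ implies \eqref{jump}.

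(i) If the family is a cover, then $E$ is eventually constant with mean zero, so $\M(E^2)=0$. For $\lambda_i=\delta+b_i$, the substitution $u=w+\delta$ turns \eqref{jump} into \eqref{pattern}.

(ii) Say $\theta_1\notin\Q$, and let $J$ be the set of $i$ for which $\theta_i$ is an irrational element of $\Q+\Q\theta_1$. The group $\bigcap_{i\in J}(\Z+\Z\theta_i)$ contains $\Z$ and has finite index in $\Z+\Z\theta_1$. It therefore equals $\Z+\Z\zeta$ for some irrational $\zeta$. For $i\in J$, write $\zeta=\epsilon_in_i\theta_i-a_i$ and put $\lambda_i=\epsilon_in_i\gamma_i$.

Let $E_J=\sum_{i\in J}E_{x_i}$. By \eqref{orth}, and because $E$ is eventually constant,
\[
\M(E_J^2)=\M(E_JE)=0.
\]
So the subfamily $J$ satisfies \eqref{jump}. The indices occurring in any one sum \eqref{jump} have the same $\lambda_i$ modulo $1$. Hence the subfamily $\{i\in J:\lambda_i-\lambda_1\in\Z\}$ also satisfies \eqref{jump}, and is a cover. By irreducibility it is the whole family. Now take $\delta=\lambda_1$ and $b_i=\lambda_i-\lambda_1$.
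\end{proof}

The next lemma adapts the Mirsky--Newman argument for arithmetic progressions.

\begin{lem}\label{top}
Suppose that $\sum_Cc(C)\one_C=0$, where $C$ runs over the lines of level at most $n$. Then for every $a$,
\[
\sum_{b\bmod n}c(C(n,a,b))\,e(b/n)=0.
\]
\end{lem}

\begin{proof}
We have $\one_{C(n',a',b)}(u,v)=\frac1{n'}\sum_{h\bmod n'}e(h(u+a'v+b)/n')$. For $n'\le n$, the character $e((u+av)/n)$ occurs here only if $n'=n$ and $a'=a$. Its coefficient is then $e(b/n)/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairing}]
Some irreducible subcover is not a pair, and so contains no pair. It follows a pattern, in which no line occurs with both signs. Choose a line $C(n,a,b)$ of maximal level in this pattern. By Lemma \ref{top},
\[
\sum_{i\,:\,n_i=n,\ a_i=a}\epsilon_i\,e(b_i/n)=0.
\]
Suppose that terms of equal sign always had equal $b_i$. The equation would read $c\,e(b'/n)=c'e(b''/n)$ with $c,c'\ge0$ not both zero. Then $c=c'$ and $b'=b''$, so a line would occur with both signs. Hence two terms have the same sign and different $b_i$. By \eqref{param} they are the required members. The last assertion now follows from Proposition \ref{reduce}(ii), since the densities lie in $(0,1)$.
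\end{proof}

\section{Pairs and stars - proof of Theorem \ref{structure}}

If $\mathcal P$ and $\F\sqcup\mathcal P$ are covers, then so is $\F$. For the converse we use the following classical fact.

\begin{lem}[R\'edei, de Bruijn, Schoenberg; see \cite{LL}]\label{rbs}
If $c:\Z/n\Z\to\Z$ satisfies $\sum_bc(b)e(b/n)=0$, then $c$ is an integer combination of indicator functions of sets $\{b+jn/p:0\le j<p\}$, where $p$ runs over the primes dividing $n$.
\end{lem}

Let $\Z[X]$ be the free abelian group on symbols $[x]$, $x\in X$, and write $[\F]=\sum_i[x_i]$. Let $R$ be the subgroup generated by the elements $[x]+[x']$, for all pairs $\{x,x'\}$, together with the elements
\[
\sigma_p(y)=[-py]+\sum_{j=0}^{p-1}[y+(0,j/p)],\qquad y\in X,\ p\text{ prime}.
\]
Modulo $R$ we have $[-x]\equiv-[x]$. By factoring $n$ into primes we also get
\begin{equation}\label{dist}
[ny]\equiv\sum_{j=0}^{n-1}[y+(0,j/n)]\qquad(n\in\N).
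\end{equation}

\begin{claim}\label{inR}
If $\F$ is a cover, then $[\F]\in R$.
\end{claim}

The analogous description of linear relations among arithmetic progressions is due to Sun; see \cite{S2}.

\begin{proof}
We may assume that $\F$ is irreducible.

Suppose first that it has an irrational modulus, so that it follows a pattern. For $C=C(n,a,b)$ put $y(C)=((\zeta+a)/n,(\delta+b)/n)$. Then $[\F]\equiv\sum_i\epsilon_i[y(C_i)]$. So it suffices to show, for integer coefficients $c(C)$, that
\[
\sum_Cc(C)\one_C=0\quad\Longrightarrow\quad\sum_Cc(C)[y(C)]\in R.
\]
By \eqref{dist}, this implication holds for the relations
\begin{equation}\label{sib}
\sum_{j=0}^{p-1}\one_{C(n,a,b+jn/p)}-\one_{C(n/p,a,b)}=0,\qquad p\mid n.
\end{equation}
Now take any relation, with maximal level $n$. By Lemmas \ref{top} and \ref{rbs}, applied for each $a$, we can subtract an integer combination of the relations \eqref{sib} so as to remove all lines of level $n$. Only lines of lower level are introduced. There is just one line of level $1$, so induction on $n$ completes this case.

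Suppose next that all densities are rational, with common denominator $Q\ge2$. Split each sequence of density $a/Q$ into $a$ parts. The result is a cover by residue classes modulo $Q$, so each class occurs in it the same number $t$ of times. If $x$ and $x'$ describe the same class, then $\{x,-x'\}$ is a pair, and $[x]\equiv[x']$. Hence \eqref{dist} gives $[\F]\equiv t[(0,\eta)]$ for some irrational $\eta$. Since $E_x$ is constant for points $x$ with first coordinate $0$, all such points are likewise congruent to each other. Therefore
\[
[(0,\eta)]\equiv[(0,\tfrac\eta2)]+[(0,\tfrac{\eta+1}2)]\equiv2[(0,\eta)],
\]
and $[\F]\equiv0$.
\end{proof}

It remains to pass from $\Z[X]$ to actual sequences. The element $\sigma_p(y)+\sigma_p(-y)$ is a sum of pairs. So Claim \ref{inR} yields an identity
\begin{equation}\label{positive}
[\F]+P_1=P_2+\Sigma,
\end{equation}
where $P_1,P_2$ are sums of pairs and $\Sigma$ is a sum of elements $\sigma_p(y)$, all with non-negative coefficients.

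Represent each point by its \emph{standard} sequence, the one with $0<\theta\le1$ and $0\le\gamma<1$. The standard sequences of the points $y+(0,j/p)$ have a common density $\theta$, and phases $\gamma_0-j/p$ $(0\le j<p)$, where $\gamma_0$ is the largest of them. They arise by splitting the sequence of density $p\theta$ and phase $p\gamma_0$, whose point is $py$. Thus the standard sequences of $\sigma_p(y)$ form a star.

Let $\F^+$ and $\F^-$ consist of the standard sequences of the points $x_i$ and $-x_i$ respectively. Let $\mathcal P_1$ consist of those of $P_1$. Then $\mathcal P=\F^-\sqcup\F^+\sqcup\mathcal P_1$ is a union of pairs, and
\[
\F\sqcup\mathcal P=(\F\sqcup\F^-)\sqcup(\F^+\sqcup\mathcal P_1).
\]
The first bracket is a union of pairs. By \eqref{positive}, the second is a union of pairs and stars. This proves Theorem \ref{structure}. \qed

\begin{exa}
The $2$-EEC of \cite[Example 4.8]{H}, which is not of Graham's form, has points
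\[
(\theta,0),\ (6\theta,0),\ (-2\theta,0),\ (-3\theta,0),\ (-\theta,\tfrac16),\ (-\theta,\tfrac56).
\]
Adjoining the pairs $\pm(\theta,\frac12)$ and $\pm(3\theta,\frac12)$ gives the three stars $\sigma_2(\theta,0)$, $\sigma_2(-3\theta,0)$ and $\sigma_3(-\theta,\frac12)$.
\end{exa}

\section{Irreducible covers - proof of Theorem \ref{bound}}

We shall bound from below the dimension of the space spanned by the functions $\one_{C_i}$, first for one prime at a time. All vector spaces are over $\Q$. A family of non-zero vectors is \emph{connected} if it cannot be partitioned into two non-empty subfamilies whose spans meet only in $0$. The following result lets us add up the contributions of the primes.

\begin{lem}[Lovitz and Petrov {\cite[Splitting theorem]{LP}}]\label{lp}
Let $z_i=z_{i,1}\otimes\dots\otimes z_{i,s}$, $1\le i\le k$, be a connected family of non-zero product tensors. Let $d_j$ be the dimension of the span of $z_{1,j},\dots,z_{k,j}$. Then the span of $z_1,\dots,z_k$ has dimension at least $1+\sum_{j=1}^s(d_j-1)$.
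\end{lem}

For a line $C=C(n,a,b)$, let $H(C)$ be the subgroup of $(\Q/\Z)^2$ generated by $(1/n,a/n)$. It is cyclic of order $n$.

\begin{prop}\label{local}
Let $C_1,\dots,C_k$ be lines whose levels are powers of a prime $p$. Suppose that their indicator functions form a connected family, spanning a space of dimension $d$. Put $U=\sum_iH(C_i)$ and $V=\bigcap_iH(C_i)$. Then
\[
d\ge1+(p-1)\log_p\frac{|U|}{|V|}.
\]
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Deleting repetitions preserves connectedness, as well as $d$, $U$ and $V$. So assume that $k\ge2$ and that the lines are distinct.

Let $C=C(n,a,b)$ be one of maximal level. Then $n\ge p$. Call the $p$ lines $C(n,a,b+jn/p)$ the \emph{siblings}. By Lemmas \ref{top} and \ref{rbs}, every linear relation among the $\one_{C_i}$ gives all siblings the same coefficient. By connectedness, some relation gives $C$ a non-zero coefficient. Hence all $p$ siblings belong to the family.

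Replace the siblings by their union $C'=C(n/p,a,b)$, counted as a new member even if this line is already present. Denote the data of the new family by $d',U',V'$. Assigning to $C'$ the common coefficient of the siblings is a linear bijection between the relations of the old family and those of the new one. The new family has $p-1$ fewer members, so
\[
d=d'+p-1.
\]
The new family is connected. Indeed, suppose it had a partition into two parts whose spans meet only in $0$. Put all the siblings into the part containing $C'$. By the bijection, every relation of the old family would restrict to a relation on each part, contrary to connectedness.

Finally, $H(C')=pH(C)$. Hence $V'\subseteq V$, and $U=U'+H(C)$ satisfies $|U|\le p|U'|$. So $|U'|/|V'|\ge|U|/(p|V|)$, and the induction hypothesis gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
The assertions about families that follow a pattern come from Proposition \ref{reduce}(i), applied to the family and its subfamilies.

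Let $\F$ be irreducible with an irrational modulus. By Proposition \ref{reduce}(ii), all its moduli are irrational and it follows a pattern with $B=\Z+\Z\zeta$. No non-empty proper subsum of \eqref{pattern} vanishes, so the family $(\one_{C_i})$ is connected. By \eqref{pattern}, its span has dimension at most $k-1$.

The map $(s,t)\mapsto s\zeta+t$ identifies $(\Q/\Z)^2$ with $(\Q+\Q\zeta)/B$, and it carries $H(C_i)$ to $(\Z+\Z\theta_i)/B$. Therefore
\begin{equation}\label{groups}
\bigcap_iH(C_i)=0,\qquad\Big|\sum_iH(C_i)\Big|=D.
\end{equation}
In particular $D$ is finite and each $n_i$ divides $D$. If $D=1$, then \eqref{myc} says that $k\ge2$, which is clear. Assume $D>1$.

For each prime $p\mid D$, put $C_{i,p}=C(p^{v_p(n_i)},a_i,b_i)$. By the Chinese Remainder Theorem, the space of functions on $(\Z/D\Z)^2$ is the tensor product of the spaces of functions on $(\Z/p^{v_p(D)}\Z)^2$. Under this identification,
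\[
\one_{C_i}=\bigotimes_{p\mid D}\one_{C_{i,p}}.
\]
For fixed $p$ the family $(\one_{C_{i,p}})_i$ is connected, since a partition disconnecting it would also disconnect the tensors. Let $d_p$ be the dimension of its span. The group $H(C_{i,p})$ is the $p$-primary part of $H(C_i)$. So \eqref{groups} and Proposition \ref{local} give $d_p-1\ge(p-1)v_p(D)$. By Lemma \ref{lp},
\[
k-1\ge1+\sum_{p\mid D}(d_p-1)\ge1+f(D).
\]
This is \eqref{myc}. As $p-1\ge\log_2p$, it implies $D\le2^{k-2}$.

For sharpness, write $D=p_1\cdots p_s$ as a product of primes and take an irrational $\theta\in(0,1)$. Start from the homogeneous pair with densities $\theta$ and $m-\theta$. Split the first member into $p_1$ parts, one of these into $p_2$ parts, and so on. The result is an $m$-EEC with $2+f(D)$ members. It has $A=\Z+\Z\theta/D$ and $B=\Z+\Z\theta$, so its index is $D$. A non-empty subfamily omitting the member of density $m-\theta$ has irrational total density, and is not a cover. The complement of a subcover is a cover, so the family is irreducible.
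\end{proof}

\section{Splitting and merging - proof of Theorem \ref{moves}}

Throughout this section, densities are elements of $\T$.

\begin{proof}[Proof of (i)]
The torsion of a subfamily divides $L$, so we may assume that $\F$ is irreducible. By Proposition \ref{reduce}(ii) the group $A/\Z$ has rank one. Hence $A/\Z=\Z\omega\oplus T$, where $\omega$ is irrational and $T$ is a finite $p$-group, possibly trivial, for some prime $p$. Multiplication by an integer prime to $p$ is invertible on $T$. So we can write
\[
\theta_i=g_i\theta_i',\qquad\theta_i'=\pm p^{s_i}\omega+t_i,\qquad g_i\in\N,\ p\nmid g_i,\ t_i\in T.
\]
Split the $i$th member into $g_i$ parts of density $\theta_i'$. For large $s$ we have $p^s\omega=\pm p^{s-s_i}\theta_i'$ for all $i$.

Take an irreducible subcover of the new family, with a pattern as in Proposition \ref{reduce}(ii). Then $p^s\omega$ is a multiple of $\zeta$ in $\T$. A member of density $\theta_i'$ and level $n$ has $\zeta=\pm n\theta_i'$, so $n\mid p^{s-s_i}$. Thus all levels are powers of $p$.

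If a line of the pattern occurs with both signs, set aside the corresponding pair. Otherwise, Lemmas \ref{top} and \ref{rbs} provide $p$ lines $C(n,a,b+jn/p)$ of maximal level, all with the same sign. Merge the corresponding members. In either case, what remains is smaller and still follows a pattern with $p$-power levels. Repeating this, we arrive at a union of pairs. Since splitting and merging are mutually inverse, (i) follows.
\end{proof}

The construction for (ii) is modelled on the quartic relations of the binary four-cycle model in algebraic statistics \cite{GMS}.

\begin{proof}[Proof of (ii)]
Write $L=L_1L_2$ with $L_1,L_2>1$ coprime, and fix an irrational $\omega$. For $\ell=1,2$, let $u_\ell\in\{0,1\}$ and $s_\ell\in\{0,\dots,L_\ell-1\}$. Put $\chi_\ell=1$ if $u_\ell=\lfloor2s_\ell/L_\ell\rfloor$, and $\chi_\ell=0$ otherwise. To these data attach
\[
y=\Big(\omega+\frac{u_1}{L_1}+\frac{u_2}{L_2},\ \frac{s_1}{L_1}+\frac{s_2}{L_2}\Big),\qquad
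c(y)=(-1)^{u_1+u_2}(\chi_1+\chi_2-1).
\]
The $4L$ points $y$ are distinct, and $c(y)=\pm1$ for exactly $2L$ of them. Let $\F$ consist of the corresponding points $c(y)y$. All four values of $(u_1,u_2)$ occur, so $\F$ has torsion $L$. It contains no two opposite points.

By \eqref{ident}, the sum of $E_y$ over $s_2$ does not depend on $u_2$. Hence $\sum_y(-1)^{u_1+u_2}\chi_1E_y=0$. In the same way, summing over $s_1$ gives $\sum_y(-1)^{u_1+u_2}(\chi_2-1)E_y=0$. So $\sum_yc(y)E_y=0$, and $\F$ is a cover.

Next we show that
\begin{equation}\label{nopoly}
\F\text{ contains no set }\{z+(0,j/p):0\le j<p\}\text{ with }p\text{ prime}.
\end{equation}
Members of equal density have the same $c,u_1,u_2$, hence the same $\chi_1,\chi_2$. For such members each $s_\ell/L_\ell$ is therefore confined to one of the intervals $[0,\frac12)$, $[\frac12,1)$. If a set as in \eqref{nopoly} existed, then $p\mid L$, say $p\mid L_1$. The numbers $s_1/L_1$ would fill a coset of $\frac1p\Z/\Z$, and no such coset lies in either interval.

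Let $W=\{x\in X:hx\in\F\text{ for some }h\in\N\}$. All densities in $\F$ lie in $\pm\omega+\Q/\Z$. So for $x\in W$ the multiplier $h$ is determined by the density of $x$, and opposite densities give the same $h$. It follows that $W$ contains no two opposite points. By Theorem \ref{heg}(i), it contains no pair.

It remains to check that splitting and merging never lead out of $W$. If $ny\in W$, then clearly every $y+(0,j/n)$ lies in $W$. Conversely, suppose that all the points $y+(0,j/n)$ lie in $W$. They have a common multiplier $h$, so $hy+(0,hj/n)\in\F$ for all $j$. By \eqref{nopoly} this forces $n\mid h$. Then $(h/n)(ny)\in\F$, so $ny\in W$.
\end{proof}

\section{Rational moduli - proof of Theorem \ref{rational}}

\begin{proof}[Proof of (i)]
Let $q_i$ be the denominator of $\theta_i$, and let $Q$ be the least common multiple of the $q_i$. Put $s_i=v_p(q_i)$, $s_-=\min s_i$ and $s_+=\max s_i$. Then $D=Q/\gcd(q_1,\dots,q_k)$, so $v_p(D)=s_+-s_-$. We may assume this is positive. Let $r_i$ be the function \eqref{rep} for the $i$th member. It is integer-valued and has period $q_i$.

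Fix $j$ with $s_-<j\le s_+$. Put $I=\{i:s_i\ge j\}$ and $T=Q/p^{s_+-j+1}$. Each $r_i$ with $i\notin I$ has period $T$. Hence so does $r_I=\sum_{i\in I}r_i$, which is non-constant by irreducibility. For $i\in I$, the element $T\theta_i\in\T$ has order $n_i=p^{s_i-j+1}$. Averaging over translations by multiples of $T$ and using \eqref{ident}, we get
\[
r_I(N)=\sum_{i\in I}\Big(\theta_i+\frac{E_{n_ix_i}(N)-E_{n_ix_i}(N+1)}{n_i}\Big).
\]
By \eqref{rep}, each numerator varies over an interval of length at most $1$. As $r_I$ is integer-valued and non-constant, $\sum_{i\in I}p^{-(s_i-j+1)}\ge1$.

Now sum over $j$. At most $k-1$ indices contribute, and each contributes less than $1/(p-1)$. So $(p-1)v_p(D)<k-1$, as required. The failure of \eqref{myc} is shown by the next example.
\end{proof}

\begin{exa}
The same thirteen residues modulo $105$ are partitioned by the three sets
\[
0\bmod21,\qquad5\bmod15,\qquad70\bmod105,
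\]
and also by the following ten sets: $0\bmod35$, the set $\{42,95\}\bmod105$, and the eight classes $5,20,21,50,63,65,80,84\bmod105$. Up to finitely many terms, $\{42,95\}\bmod105$ is $S(105/2,85/2)$. The complement of a residue class is a Beatty sequence in the same sense. So the last ten sets and the complements of the first three form a $3$-EEC.

None of the thirteen sets contains $1$. A subcover therefore corresponds to subcollections of the two partitions with the same union. The set $0\bmod35$ meets all three sets of the first partition, so the cover is irreducible. It has $k=13$ and $D=105$, whereas $2+f(105)=14$.
\end{exa}

Part (ii) is proved by a compactness argument in the spirit of Lawrence \cite{La}.

\begin{proof}[Proof of (ii)]
Suppose that $\F_\nu$, $\nu\in\N$, are irreducible covers with distinct density vectors $\theta^{(\nu)}\in\T^k\setminus\Theta_k$. By Theorem \ref{bound} their moduli are rational. Let $\gamma^{(\nu)}$ be the phase vectors, and let $G_\nu$ be the finite group generated by $\theta^{(\nu)}$. Then $\sum_i\psi(g_i+\gamma_i^{(\nu)})$ takes a constant value $\kappa_\nu$ for $g\in G_\nu$.

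Passing to a subsequence, we may assume for each $h\in\Z^k$ that $h\cdot\theta^{(\nu)}=0$ holds either for all large $\nu$ or for no large $\nu$. The $h$ of the first kind form a finitely generated group. Let $G\subseteq\T^k$ be its annihilator. After discarding finitely many $\nu$, we have $G_\nu\subseteq G$. Comparing Fourier coefficients shows that the uniform measures on the $G_\nu$ converge weakly to Haar measure on $G$. In particular each $g\in G$ is a limit of points $g^{(\nu)}\in G_\nu$.

Let $G^0$ be the identity component of $G$, and let $J$ be the set of $i$ for which $g_i$ is non-constant on $G^0$. As $G$ is infinite, $J$ is non-empty. For $i\notin J$ the coordinate $g_i$ takes finitely many values on $G$, all rational. We may thus assume that $\theta_i^{(\nu)}$ is fixed, with denominator $q_i$. Moving the phase within an interval $(t/q_i,(t+1)/q_i)$, $t\in\Z$, changes $E_{x_i}$ only by a constant. So for $i\notin J$ we may also assume that $\gamma_i^{(\nu)}$ is a fixed irrational number.

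Passing to a further subsequence, let $\gamma^{(\nu)}\to\gamma$ and $\kappa_\nu\to\kappa$. Then
\begin{equation}\label{limit}
\sum_{i=1}^k\psi(g_i+\gamma_i)=\kappa
\end{equation}
for every $g\in G$ at which all $g_i+\gamma_i$ are non-zero. This includes almost every $g\in G$. Integrating \eqref{limit} over a coset of $G^0$ removes the terms with $i\in J$. Hence $\sum_{i\notin J}\psi(g_i+\gamma_i)=\kappa$ on all of $G$. The members of $\F_\nu$ outside $J$ therefore form a cover, and irreducibility gives $J=\{1,\dots,k\}$.

It follows that almost every $\theta\in G$ has all coordinates irrational. For such $\theta$, equation \eqref{limit} holds at $g=N\theta$ for all large $N$, so the points $(\theta_i,\gamma_i)$ form a cover. Thus $G\subseteq\Theta_k$, contradicting $\theta^{(\nu)}\notin\Theta_k$.
\end{proof}

\section{Open questions}

Our information is less complete when all moduli are rational. The exceptional vectors in Theorem \ref{rational}(ii) do exist. By Theorems \ref{heg}(i) and \ref{pairing}, every point of $\Theta_k$ has two equal or opposite coordinates, and this excludes Fraenkel's densities $2^j/(2^k-1)$, $0\le j<k$, for $k\ge3$. Our proof gives no bound on the denominators of the exceptions. Are they at most exponential in $k$? We also do not know whether $D\le2^{k-2}$ holds for irreducible covers with $k\ge2$ rational moduli, although the stronger inequality \eqref{myc} does not.

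\begin{thebibliography}{GMS}

\bibitem[F]{F} A. S. Fraenkel, \emph{The bracket function and complementary sets of integers}, Canad. J. Math. 21 (1969), 6--27.

\bibitem[GMS]{GMS} D. Geiger, C. Meek and B. Sturmfels, \emph{On the toric algebra of graphical models}, Ann. Statist. 34 (2006), 1463--1492.

\bibitem[G]{G} R. L. Graham, \emph{Covering the positive integers by disjoint sets of the form $\{[n\alpha+\beta]:n=1,2,\dots\}$}, J. Combin. Theory Ser. A 15 (1973), 354--358.

\bibitem[GO]{GO} R. L. Graham and K. O'Bryant, \emph{A discrete Fourier kernel and Fraenkel's tiling conjecture}, Acta Arith. 118 (2005), 283--304.

\bibitem[H]{H} P. Hegarty, \emph{On $m$-covering families of Beatty sequences with irrational moduli}, J. Number Theory 132 (2012), 2277--2296. Numbering as in arXiv:1008.2295.

\bibitem[K]{K} I. Korec, \emph{On a generalization of Mycielski's and Zn\'am's conjectures about coset decomposition of Abelian groups}, Fund. Math. 85 (1974), 41--48.

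\bibitem[LL]{LL} T. Y. Lam and K. H. Leung, \emph{On vanishing sums of roots of unity}, J. Algebra 224 (2000), 91--109.

\bibitem[La]{La} J. Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in Applied Geometry and Discrete Mathematics, DIMACS Ser. 4, Amer. Math. Soc., 1991, 433--441.

\bibitem[LP]{LP} B. Lovitz and F. Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma 11 (2023), e27; arXiv:2103.15633.

\bibitem[S1]{S1} Z.-W. Sun, \emph{Exact $m$-covers of groups by cosets}, European J. Combin. 22 (2001), 415--429.

\bibitem[S2]{S2} Z.-W. Sun, \emph{Algebraic approaches to periodic arithmetical maps}, J. Algebra 240 (2001), 723--743.

\bibitem[TZ]{TZ} H. Tan and Y. Zhang, \emph{A proof of Fraenkel's conjecture}, arXiv:2609.01570 (2026).

\bibitem[U]{U} J. V. Uspensky, \emph{On a problem arising out of the theory of a certain game}, Amer. Math. Monthly 34 (1927), 516--521.

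\end{thebibliography}

\end{document}
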